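\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ssw}{\mathbf{sw}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\gts}[1]{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection\ #1}\quad}

\title{Seiberg--Witten invariants and totally ramified covers\\ of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Seiberg--Witten invariant conjecture of N\'emethi and Nicolaescu for every hypersurface singularity with rational homology sphere link which meets some smooth surface in an irreducible curve. More generally, we prove it for covers of a rational singularity, or of a splice quotient, which are given by monic equations and have an irreducible curve over a branch, respectively over an end curve. The cover need not be Galois and the equations may be arbitrarily degenerate. We also compute the failure of the conjecture for singularities with a central curve. A triple point shows that the hypothesis cannot be relaxed to a section with two branches.

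These results extend work of N\'emethi--Nicolaescu, N\'emethi--Okuma and Braun--N\'emethi.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the Seiberg--Witten invariant conjecture for a class of singularities which is described by a ramification condition.

Let $(X,0)$ be a normal surface singularity whose link $M$ is a rational homology sphere, and let $p_g(X)$ be its geometric genus. With the notations and signs of \cite{NN1}, put
\[
\fs(X):=\ssw^0_M(\sigma_{can})-\frac{K^2+\#\cV}{8},\qquad \delta(X):=\fs(X)-p_g(X).
\]
Here $K$ is the canonical cycle of a good resolution and $\#\cV$ is the number of its exceptional curves. The number $\fs(X)$ depends only on $M$. We call $\delta(X)$ the \emph{defect}. N\'emethi and Nicolaescu conjectured in \cite[4.5]{NN1} that $\delta(X)\geq 0$, with equality if $X$ is $\Q$--Gorenstein. For a complete intersection with Milnor fiber $F$, the equality reads $-\ssw^0_M(\sigma_{can})=\sigma(F)/8$. When $M$ is an integral homology sphere, this is the Casson invariant conjecture of Neumann and Wahl \cite{NW}.

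The equality was verified in \cite{NN1} for Brieskorn--Hamm complete intersections and for some rational and minimally elliptic singularities. Its authors then proved it for weighted homogeneous singularities \cite{NN2} and for suspensions $z^n+g(x,y)=0$ with $g$ irreducible \cite{NN3}. N\'emethi and Okuma \cite{NO1,NO2} proved it for splice quotients, a class which contains the rational and the weighted homogeneous singularities; see also Braun and N\'emethi \cite{BN}. Sigur{\dh}sson \cite{Sig} proved it for Newton nondegenerate hypersurfaces.

In general the conjecture is false. Luengo, Melle and N\'emethi \cite{LMN} found superisolated hypersurface singularities of multiplicity five with negative defect. For superisolated singularities the conjecture becomes a statement about rational cuspidal curves \cite{FLMN}, which Borodzik and Livingston \cite{BL} proved for curves with one cusp. The problem is therefore to find the range in which the equality holds.

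Call a ring extension $\cB\subset\cA$ a \emph{monic tower} if it is a composite of finitely many extensions of the form $R\subset R[Z]/(f)$ with $f$ monic. By Weierstrass preparation, the local ring of a hypersurface singularity is a monic tower over $\C\{x,y\}$, with one step.

\medskip
\noindent{\bf Main Theorem}\quad{\sl Let $\pi\colon(X,0)\to(Y,0)$ be a finite map of normal surface germs, and let $B\subset Y$ be an irreducible curve, the zero set of a function $b$. Assume that:

{\rm(i)} either $Y$ is smooth or rational and $B$ is arbitrary, or $Y$ is a splice quotient and $B$ is one of its end curves;

{\rm(ii)} $\cO_X[1/b]$ is a monic tower over $\cO_Y[1/b]$;

{\rm(iii)} the set $\pi^{-1}(B)$ is an irreducible curve.

\noindent If the link of $X$ is a rational homology sphere, then
\[
\ssw^0_M(\sigma_{can})-\frac{K^2+\#\cV}{8}=p_g(X).
\]}

The case $X=Y$ is the theorem on splice quotients, which we do not assume. The case $Y=\C^2$ gives the following.

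\medskip
\noindent{\bf Corollary}\quad{\sl Let $X=\{f=0\}\subset\C^3$ be an isolated singularity whose link is a rational homology sphere. Then $-\ssw^0_M(\sigma_{can})=\sigma(F)/8$ in each of the following cases:

{\rm(a)} some smooth surface through $0$ meets $X$ in an irreducible curve;

{\rm(b)} $f=z^n+g(x,y)\,h(x,y,z)$, where $g(0)=0$ and $h$ is arbitrary.}

\medskip
Case (a) contains the total space of every smoothing of a plane branch, provided that its link is a rational homology sphere. The theorem of \cite{NN3} concerns the particular smoothings $g(x,y)=-z^n$. Case (b) contains all suspensions, hence all double points. Such singularities are in general not splice quotients \cite{Sell}.

In section 5 we replace the curve $B$ by exceptional divisors. For a monic tower over a rational singularity, the defect vanishes as soon as \emph{two} divisorial valuations of the base extend uniquely to $X$ (Theorem \ref{two}). If \emph{one} of them does, we obtain an explicit formula for the defect (Theorem \ref{central}). The same formula holds for a hypersurface whose initial form is irreducible for some weights, and it shows that the defect depends on that form alone.

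These hypotheses are sharp. The triple point of \ref{triple} has defect $-6$. It has a plane section with two branches, and one valuation which extends uniquely. We do not obtain a formula for the defect of an arbitrary hypersurface. In particular we do not reprove the theorem of \cite{Sig}.

The proof follows the inductive scheme of \cite{Ok,NO2,BN}: one removes a vertex from the resolution graph and compares an analytic with a topological Poincar\'e series. In those papers the comparison comes from the splice equations. Here it comes from a structure theorem for monic extensions of graded rings (Theorem \ref{mono}), which rests on the Lin--Zaidenberg classification of simply connected plane curves. Sections 2 and 3 set up the induction, and section 4 proves the Main Theorem. The proof of Theorem \ref{mono} is in Appendix A. Appendix B contains the facts about approximate roots that we need.

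\section{The defect and the removal of a vertex}

\gts{Conventions}\label{conv}
All normal surface germs below have rational homology sphere links. Smooth germs are allowed. The exceptional divisor of a good resolution is then a tree of rational curves $E_w$.

We often use a normal modification $\bar X\to X$ whose exceptional curve $E$ is irreducible. Since the resolution graph is a tree, $E$ is rational and unibranch at each point. The germ $\bar X_P$ at a point $P\in E$ again has a rational homology sphere link. We put $v=\ord_E$ and
\[
\cF_m:=\cO_{\bar X}(-mE)/\cO_{\bar X}(-(m+1)E)\qquad(m\in\Z).
\]
These are torsion free sheaves of rank one on $E$. We write $\gr_v$ for the graded ring of $v$, and $\ini\phi$ for the initial form of $\phi$.

\gts{Two series attached to a vertex}\label{series}
Let $\tilde X$ be a good resolution which dominates $\bar X$, and let $E_v$ be the strict transform of $E$. Let $\chi_w$ be the Euler characteristic of $E_w$ minus the other exceptional curves. Define numbers $c(\chi,k)$ by $(1-t)^{-\chi}=\sum_k c(\chi,k)t^k$, so that $c(\chi,k)=0$ for $k<0$. We set
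\[
Z_v(t):=\sum_{l}\ \prod_w c(\chi_w,-l\cdot E_w)\ t^{l_v},\qquad
P_v(t):=\sum_{m\geq0}\dim(\gr_v\cO_X)_m\,t^m ,
\]
where $l=\sum l_wE_w$ runs over the integral cycles. In the notations of \cite{NN1}, $Z_v$ is the average, over the characters $\rho$ of $H_1(M,\Z)$, of the products $\prod_w(1-\rho(g_w)t^{-I^{-1}_{vw}})^{-\chi_w}$. These are the products which compute the torsion in \cite[5.7]{NN1}.

Let $\sum a_mt^m$ be a series, and suppose that for some $k$ the sum $\sum_{m<kN}a_m$ is a polynomial in $N$ for large $N$. The constant term of this polynomial is the \emph{periodic constant} $\pc$ of the series.

\gts{Theorem}\label{surgery}\cite{BN,Ok}\quad
{\sl If $E$ is $\Q$--Cartier on $\bar X$, then
\[
\delta(X)=\pc(Z_v)-\pc(P_v)+\sum_{P\in E}\delta(\bar X_P).
\]}

\begin{proof}
The surgery formula \cite[Theorem 1.0.1]{BN}, for the canonical $spin^c$ structure, states that $\fs(X)=\pc(Z_v)+\sum_P\fs(\bar X_P)$.

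The analytic counterpart is Okuma's formula, whose proof we recall. Let $n$ be a large multiple of the Cartier index of $E$, and let $l$ be the pullback of $nE$ to $\tilde X$. Since $-E$ is ample over $X$, we have $H^1(\cO_{\bar X}(-nE))=0$. The Leray spectral sequence gives $h^1(\cO_{\tilde X}(-l))=\sum_Pp_g(\bar X_P)$. Hence
\[
\sum_{m<n}\dim(\gr_v\cO_X)_m=\chi(\cO_l)+p_g(X)-\sum_Pp_g(\bar X_P).
\]
By Riemann--Roch, $\chi(\cO_l)$ is a polynomial in $n$ without constant term. So $p_g(X)=\pc(P_v)+\sum_Pp_g(\bar X_P)$.
\end{proof}

\section{Marked singularities}

\gts{Definitions}\label{marked}
A \emph{marked singularity} $(X,C)$ is a germ $X$ as in \ref{conv}, together with an irreducible curve $C$ which is the zero set of a function $b$. We put $\cA:=\cO_X[1/b]$.

Take a good resolution of the pair. The strict transform $\tilde C$ meets one exceptional curve, the \emph{root}, transversally at a point $p$. Let $\Lambda\cong\Z^2$ be the lattice of Laurent monomials in local equations of these two curves. Every nonzero $\phi\in\cA$ has a Laurent expansion at $p$. Among its monomials of least order along $\tilde C$, take the one of least order along the root. We call it the \emph{$C$--exponent} of $\phi$.

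Let $\chi^C_w$ be the Euler characteristic of $E_w$ minus $\tilde C$ and the other exceptional curves. For $\lambda\in\Lambda$ put
\[
\zeta(\lambda):=\sum_D\ \prod_w c(\chi^C_w,-D\cdot E_w).
\]
Here $D$ runs over the integral divisors supported on $\tilde C+\sum E_w$ which agree near $p$ with the divisor of $\lambda$. Only finitely many terms are nonzero.

We call $(X,C)$ \emph{exact} if $\delta(X)=0$ and $\zeta$ is the characteristic function of the set of $C$--exponents. The second condition is an identity of the type found by Campillo, Delgado and Gusein-Zade \cite{CDG}; for splice quotients, compare \cite{Nem}.

Exactness does not depend on the resolution. Blowing up a crossing point creates a curve with $\chi^C=0$, on which $D$ must have degree zero. Blowing up another point of $E_w$ replaces the factor $(1-t)^{-\chi^C_w}$ by $(1-t)^{-(\chi^C_w-1)}(1-t)^{-1}$. In both cases $\Lambda$, $\zeta$ and the $C$--exponents are unchanged.

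\gts{Example}\label{toric}
Let $X$ be a toric germ and $C$ one of its two boundary curves. On a toric resolution, the divisors $D$ with a nonzero term correspond to the monomials which are regular along the other boundary curve, and each of these terms is $1$. Moreover $\delta(X)=0$ by \cite[7.1]{NN1}. So $(X,C)$ is exact.

\gts{The graded ring at the root}\label{root}
A \emph{root modification} of $(X,C)$ is a modification $\bar X$ as in \ref{conv} with the following property. At the point $p$ where the strict transform $\bar C$ meets $E$, the germ of $\bar X$ is toric with boundary $\bar C+E$. We identify $\Lambda$ with the lattice of monomials of this germ. An element of $\cA$ is \emph{toric} if it is a monomial times a unit at $p$. The \emph{$E$--exponent} of $\phi\in\cA$ is defined like the $C$--exponent, with the two boundary curves interchanged.

At a point $P\neq p$ of $E$ the zero set of $b$ is $E$. Hence $(\bar X_P,E)$ is a marked singularity, and $E$ is $\Q$--Cartier on $\bar X$. The divisor $\bar C$ is ample over $X$, so its complement is affine over $X$. Therefore the ring $A:=\gr_v\cA$ satisfies
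\begin{equation}\label{sections}
A_m=H^0(E\setminus p,\cF_m)\qquad(m\in\Z).
\end{equation}

\gts{Monomial rings}\label{monodef}
Let $A$ be a finitely generated domain over $\C$, graded by an infinite cyclic subgroup of $\Q$, with all $A_m\neq0$. We call $A$ \emph{acyclic} if it has a unit of nonzero degree and $\Spec A_0$ is a curve homeomorphic to $\C$. The ring in \ref{root} is acyclic, with the unit $\ini b$.

An acyclic ring is \emph{monomial} if the normalization of $\Spec A_0$ has a coordinate $\theta$ such that, for all $m$,
\[
A_m=\epsilon_m\cdot\operatorname{span}\{\theta^j: j\in S_m\}
\]
with $\epsilon_m\in A_m$ and $0\in S_m\subset\N$. This is automatic if $A_0$ is normal.

\gts{Lemma}\label{exponents}
{\sl Suppose that, on a root modification, every $E$--exponent is the exponent of a toric element. Then the sets of $C$--exponents and of $E$--exponents coincide.}

\begin{proof}
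The two exponents of a toric element agree, which gives one inclusion. Let $\phi\in\cA$ have order $n$ along $C$. Subtract from $\phi$ a multiple of a toric element so as to cancel its $E$--exponent, and repeat. All the elements subtracted have order at least $n$ along $C$. By \eqref{sections}, only finitely many $E$--exponents have a given value of $v$ and order at least $n$ along $C$. So $v$ tends to infinity on the remainders. Hence one of the elements subtracted has order exactly $n$ along $C$. The exponent of the first such element is the $C$--exponent of $\phi$.
\end{proof}

\gts{Proposition}\label{step}
{\sl A marked singularity $(X,C)$ is exact if it has a root modification such that:

{\rm(1)} the pairs $(\bar X_P,E)$ with $P\neq p$ are exact;

{\rm(2)} the ring $A$ is monomial;

{\rm(3)} every $E$--exponent is the exponent of a toric element.}

\begin{proof}
Choose a good resolution which dominates $\bar X$ and is toric over $p$. Let $P_1,\dots,P_k$ be the other points of $E$ over which it is not an isomorphism. We may assume that $P_1$ is the point $\theta=0$.

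Fix $m\in\Z$. The elements of $A_m$ are rational sections of $\cO_{E_v}(-mE_v)$. Define the \emph{degree} of such a section as the sum of its orders at the points other than $p$. For $\lambda\in\Lambda$ with $v(\lambda)=m$, let $j$ be its order along the neighbour of $E_v$ in the chain ending in $\tilde C$, and put $\deg\lambda=-mE_v^2-j$. Then $\lambda$ is determined by $m$ and $\deg\lambda$. If $\lambda$ is the $E$--exponent of $\phi$, then $\deg\lambda=\deg(\ini\phi)$.

Let $J_i$ be the set of orders at $P_i$ of the nonzero elements of $A_m$. By \eqref{sections}, it records the exponents of the marked singularity $(\bar X_{P_i},E)$ which have order $m$ along $E$. A divisor $D$ which contributes to $\zeta(\lambda)$ has degree zero on the curves over $p$, so it agrees with $\lambda$ along the whole chain. Its parts over the different $P_i$ are chosen independently, and $\chi^C_v=1-k$. Using (1), we get
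\begin{equation}\label{recursion}
\sum_{v(\lambda)=m}\zeta(\lambda)\,t^{\deg\lambda}=(1-t)^{k-1}\prod_{i=1}^k\ \sum_{j\in J_i}t^j .
\end{equation}
By (2), $J_1=\ord_{P_1}\epsilon_m+S_m$ and $J_i=\ord_{P_i}\epsilon_m+\N$ for $i>1$. At the remaining points of $E\setminus p$ the section $\epsilon_m$ has order zero. So the right hand side of \eqref{recursion} is $\sum_{j\in S_m}t^{\deg\epsilon_m+j}$, which lists the degrees of the elements of $A_m$. Thus $\zeta$ is the characteristic function of the set of $E$--exponents. By Lemma \ref{exponents}, this is the set of $C$--exponents.

Since $c(\chi,k')=\sum_{n\geq0}c(\chi-1,k'-n)$, the coefficient of $t^m$ in $Z_v$ is the sum of the $\zeta(\lambda)$ with $v(\lambda)=m$ and $\ord_C\lambda\geq0$. The $E$--exponent of a holomorphic function has nonnegative order along $C$. Conversely, a toric element with nonnegative order along $C$ is holomorphic. By (3), this coefficient is therefore $\dim(\gr_v\cO_X)_m$. So $Z_v=P_v$, and $\delta(X)=0$ by Theorem \ref{surgery}, (1) and \ref{toric}.
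\end{proof}

\section{Totally ramified covers}

\gts{End curve pairs}\label{endcurve}
Let $(Y,B)$ be a marked singularity. In a good resolution of the pair, a \emph{leaf} is an exceptional curve which meets only one other component of the total transform of $B$. We say that the resolution \emph{has end curves} if each leaf carries a transversal cut, at a smooth point of that total transform, whose image in $Y$ is the zero set of a function. We fix such cuts. The condition persists if we blow up the point where $\tilde B$ meets the root.

If $Y$ is smooth or rational, every curve on $Y$ is the zero set of a function, so every good resolution of $(Y,B)$ has end curves. A splice quotient, marked by one of its end curves, has such a resolution by construction; see \cite{NWend}. This is the only consequence of hypothesis (i) that we use.

Contracting all exceptional curves except the root $D$ gives a root modification $\bar Y$. Let $Q\in D$ be the image of a contracted subtree. This subtree is a resolution of $(\bar Y_Q,D)$ with end curves: one divides a power of each given function by a power of $b$.

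\gts{Proposition}\label{base}
{\sl For a resolution with end curves, $\bar Y$ satisfies conditions {\rm(2)} and {\rm(3)} of Proposition \ref{step}.}

\begin{proof}
The argument is in the spirit of the End Curve Theorem \cite{NWend}. Call a divisor \emph{special} if it is supported on the exceptional curves, $\tilde B$ and the cuts, with nonnegative coefficients on the cuts. A function is special if its divisor is. Special functions are toric elements of $\cO_Y[1/b]$.

A special divisor of degree zero on all exceptional curves is principal. Indeed, a multiple of it is the divisor of a Laurent monomial in $b$ and the given functions. Moreover, the Picard group of the resolution is torsion free, because its first Betti number is zero.

We prove (2), and that every $D$--exponent is attained by a special function, by induction on the number of exceptional curves. By Lemma \ref{exponents}, the same then holds for the $B$--exponents.

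Let $\theta_1,\dots,\theta_k$ be the points where $D$ meets other exceptional curves. If there are none, let $k=1$ and let $\theta_1$ be the point of the cut. Let $J_i$ be the set of orders at $\theta_i$ of the nonzero elements of $A_m$, and choose $j_i\in J_i$ for each $i$. By induction, or by using the cut, $j_i$ is attained by a special function on $\bar Y_{\theta_i}$ of order $m$ along $D$. The divisors of these functions glue along $D$. Adding a multiple of $\tilde B$ makes the degree on $D$ zero. So there is a special function on $Y$ whose initial form has order $j_i$ at each $\theta_i$ and no other zero on $D\setminus\tilde B$.

If $k=1$, take a coordinate $\theta$ centred at $\theta_1$. These initial forms are then of the form $\epsilon_m\theta^j$. They span $A_m$, as one sees by cancelling lowest terms.

If $k\geq2$, the case $m=0$ shows that $A_0$ contains a positive power of each $\theta-\theta_i$. Such a power has nonzero derivative at the other $\theta_{i'}$. As the image of $D$ in $\bar Y$ is unibranch, $A_0$ is normal. So $A_m=\epsilon_m\C[\theta]$, and our special functions attain every degree.
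\end{proof}

The next result is the main step of the paper. We prove it in Appendix A.

\gts{Theorem}\label{mono}
{\sl Let $A\subset A'$ be a monic tower of graded domains, with homogeneous equations. If $A$ is monomial and $A'$ is acyclic, then $A'$ is monomial.}

\gts{Theorem}\label{main}
{\sl Let $(Y,B)$ have a resolution $\tilde Y_0$ with end curves. Let $\pi\colon X\to Y$ satisfy hypotheses {\rm(ii)} and {\rm(iii)} of the Main Theorem, and put $C=\pi^{-1}(B)$. Then $(X,C)$ is exact.}

\begin{proof}
Write $\cB=\cO_Y[1/b]$ and $\cA=\cO_X[1/b]$. Choose a resolution $\tilde Y$ dominating $\tilde Y_0$ on which the total transform of the union of $B$ and the branch curve has normal crossings. We argue by induction on the number of exceptional curves of $\tilde Y$.

Let $D$ be the root of $\tilde Y$ and $q=D\cap\tilde B$. Let $\bar Y$ be the contraction of the other exceptional curves. The curve $D$ is already the root of a resolution obtained from $\tilde Y_0$ by blowing up points of $\tilde B$. So \ref{endcurve} and \ref{base} apply to $\bar Y$.

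Let $\bar X$ be the normalization of $\bar Y$ in $X$. Its germs over $q$ are toric, and each of them meets the strict transform of $C$. Since $C$ is irreducible, there is only one point $p$ over $q$. The preimage $E$ of $D$ has one branch at $p$, and each of its components passes through $p$. So $E$ is irreducible, and $\bar X$ is a root modification. We check the three conditions of Proposition \ref{step}.

(1) Let $P\neq p$ be a point of $E$, with image $Q$. Base change of the tower to $\cO_{\bar Y,Q}[1/b]$ gives a monic tower whose top ring is normal. By flat descent all its rings are normal, so they are products of normal domains. A monic polynomial over a normal domain is a product of monic polynomials which are irreducible over the fraction field. It follows that the factor $\cO_{\bar X,P}[1/b]$ is itself a monic tower over $\cO_{\bar Y,Q}[1/b]$. The germ of $E$ at $P$ is irreducible by \ref{conv}.

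Thus $(\bar X_P,E)\to(\bar Y_Q,D)$ satisfies the hypotheses of the theorem, with fewer exceptional curves. If there are none, $(\bar X_P,E)$ is toric. So this pair is exact, by induction or by \ref{toric}.

(2) The valuation $v=\ord_E$ is the only extension of $\ord_D$. By \ref{tower}, $\gr_v\cA$ is a monic tower over $\gr_v\cB$. The latter ring is monomial by Proposition \ref{base}. Theorem \ref{mono} applies.

(3) By \ref{corner}, $\cA$ has a $\cB$--basis of toric elements $\phi_i$ which is orthogonal for all monomial valuations at $p$ with positive weights. Let $\phi=\sum a_i\phi_i$. Choose rationally independent weights so close to those of $v$ that the values of $\phi$ and of the $a_i\phi_i$ are given by their $E$--exponents. By orthogonality, $\phi$ has the same $E$--exponent as some $a_i\phi_i$. By Proposition \ref{base} we may replace $a_i$ by a toric element.
\end{proof}

This proves the Main Theorem.

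\gts{Proof of the Corollary}
In case (a), take the smooth surface to be $\{x=0\}$, and choose $y,z$ so that $f(0,0,z)\not\equiv0$. Project to the $(x,y)$--plane and let $B=\{x=0\}$. In case (b), use the same projection and let $B$ be a branch of $\{g=0\}$. Its preimage lies in $\{z=0\}$, so it is irreducible. In both cases $\delta(X)=0$. The signature formula follows from $\sigma(F)+8p_g+K^2+\#\cV=0$, see \cite[4.4]{NN1}.\qed

\section{The defect of a singularity with a central curve}

\gts{Definitions}\label{centraldef}
Let $\bar X\to X$ be as in \ref{conv}. We call $E$ a \emph{central curve} in either of the following situations.

(a) $\cO_X$ is a monic tower over $\cO_Y$, where $Y$ is smooth or rational, and $v$ is the only extension of its restriction to $Y$. Then $\bar X$ is finite over a modification $\bar Y$ of $Y$ with one exceptional curve $D$.

(b) $X=\{f=0\}\subset\C^3$ is singular, the initial form $f_w$ for some positive integral weights $w$ is an irreducible polynomial, and $\bar X$ is the weighted blow up.

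In both cases $E$ is $\Q$--Cartier. Pull $\cF_m$ back to the normalization $\bP^1$ of $E$ and divide by the torsion. Let $d_m$ be the degree of the resulting line bundle. For $P\in E$, let $S_{P,m}\subset\N$ be the set of orders in this line bundle of the nonzero germs of $\cF_m$ at $P$. Put
\[
\Delta_{P,m}(t):=(1-t)\sum_{j\in S_{P,m}}t^j,\qquad
z_m:=\mbox{coefficient of $t^{d_m}$ in }\ \frac{\prod_P\Delta_{P,m}(t)}{(1-t)^2}.
\]
Each $\Delta_{P,m}$ is a polynomial, and it equals $1$ if $E$ is smooth at $P$.

\gts{Theorem}\label{central}
{\sl If $E$ is a central curve, then
\[
\delta(X)=\sum_{m\geq0}\bigl(z_m-h^0(E,\cF_m)\bigr),
\]
and the sum is finite.}

\begin{proof}
We show that all pairs $(\bar X_P,E)$ are exact and that $(\gr_v\cO_X)_m=H^0(\cF_m)$.

In case (a) the germs $\bar Y_Q$ are smooth or rational. As in step (1) of \ref{main}, that theorem applies to each $(\bar X_P,E)\to(\bar Y_Q,D)$.

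An orthogonal basis of $\cO_X$ over $\cO_Y$, see \ref{tower}, splits the direct image of each $\cO_{\bar X}(-mE)$ into sheaves $\cO_{\bar Y}(-m_iD)$, compatibly with the inclusions. So it is enough to prove the second claim for $Y$. There $H^1(\cO_D)=0$, so $D$ is smooth and $\cF_m$ is a line bundle. Assume $d_m\geq0$. At each singular point of $\bar Y$ choose a local function whose initial form generates $\cF_m$. On a resolution, glue their divisors along $D$ and add $d_m$ general cuts through $D$. The result has degree zero on all exceptional curves. It is principal because $Y$ is rational. The initial forms of the functions so obtained span $H^0(\cF_m)$.

In case (b), $\gr_v\cO_X=\C[x,y,z]/(f_w)$ is Cohen--Macaulay, which gives the second claim. Each germ $\bar X_P$ has the form $\{G(t,a,c)=0\}/\mu_k$. The group acts diagonally, it acts faithfully on $t$, and $E$ is the image of $\{t=0\}$. As $E$ is unibranch, $G(0,a,c)$ is not divisible by $ac$. So we may assume that $G$ is a Weierstrass polynomial in $c$. Put $Y=\{(t,a)\}/\mu_k$ and $b=t^k$, and choose $j$ so that $ct^j$ is invariant. Then $\cO_{\bar X,P}[1/b]$ is a monic extension of $\cO_Y[1/b]$, generated by $ct^j$. Theorem \ref{main} applies again.

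The computation which gave \eqref{recursion}, now without the marked curve, shows that $z_m$ is the coefficient of $t^m$ in $Z_v$. The sets $S_{P,m}$ are periodic in $m$. So for large $m$,
\[
z_m=d_m+1-\sum_P\#(\N\setminus S_{P,m})=\chi(\cF_m)=h^0(\cF_m).
\]
The formula follows from Theorem \ref{surgery}.
\end{proof}

\gts{Corollary}
{\sl Let $E$ be a central curve. If $E$ is smooth, then $\delta(X)=0$. If $E$ has one singular point, then $\delta(X)\geq0$. In case {\rm(b)} the defect depends only on $f_w$.}

\begin{proof}
If $E$ is smooth, then $z_m=\max(d_m+1,0)=h^0(\cF_m)$. If $P$ is the only singular point, then $z_m$ counts the elements $j\leq d_m$ of $S_{P,m}$, and these include the orders of all nonzero global sections. In case (b) the curve $E$ and the sheaves $\cF_m$ are determined by $f_w$.
\end{proof}

\gts{Theorem}\label{two}
{\sl Let $\cO_X$ be a monic tower over $\cO_Y$, where $Y$ is smooth or rational. If two distinct divisorial valuations centred at $0\in Y$ extend uniquely to $X$, then $\delta(X)=0$.}

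\begin{proof}
Take an embedded resolution $\tilde Y$ of the branch curve on which both valuations appear, and normalize it in $X$. The dual graph upstairs is a tree. Consider the segment which joins the two valuations in the graph of $\tilde Y$. A lift of one of its edges extends to a lift of the whole segment. All such lifts have the same end points, so there is only one. Hence there is a crossing point $q$ of two exceptional curves with only one point $p$ over it.

Let $D$ be the exceptional curve of the blow up of $q$. Its valuation is monomial, so it has a unique extension and defines a central curve $E$. The curve $D$ has only two special points, and the orthogonal basis of \ref{corner} consists of toric elements. It follows that $E$ has a coordinate $\theta$ such that the sections of each $\cF_m$ over $\theta\neq0$, and over $\theta\neq\infty$, are spanned by monomials. Therefore
\[
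h^0(\cF_m)=\#\{(i,j)\in S_{0,m}\times S_{\infty,m}: i+j=d_m\}=z_m .\qedhere
\]
\end{proof}

\section{Some hypersurface singularities}

\gts{Irreducible tangent cones}
Let $X\subset\C^3$ have a rational homology sphere link. Suppose that its projectivized tangent cone is a reduced and irreducible curve $E$ of degree $d$. Then $E$ is a central curve, $\cF_m=\cO_E(m)$ and $d_m=md$. The set $S_{P,m}$ is the semigroup $S_P$ of the cusp $P$. The terms with $m\geq d-2$ in Theorem \ref{central} vanish, so
\[
\delta(X)=\sum_{m=0}^{d-3}\Bigl(z_m-\binom{m+2}{2}\Bigr).
\]
For superisolated singularities this is the expression studied in \cite{LMN,FLMN}. We see that it is valid for arbitrary terms of higher order, although these change the link.

If $E$ has one cusp, then $z_m=\#(S_P\cap[0,md])$. This number equals $\binom{m+2}{2}$ for $m\leq d-2$, by \cite{BL}. So $\delta(X)=0$ for every such $X$.

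For the quintic with semigroups $\langle3,4\rangle$ and $\langle2,7\rangle$ one finds $(z_0,z_1,z_2)=(1,1,6)$. Hence $\fs=8$ and $p_g=10$, as in \cite{LMN}.

\gts{A triple point with nonzero defect}\label{triple}
Consider the tetrahedral forms
\[
\Phi=x(x^3+8y^3),\qquad \Psi=y(x^3-y^3),\qquad T=x^6-20x^3y^3-8y^6,
\]
which satisfy $\Phi^3-T^2=64\Psi^3$. Let
\[
f=z^3-3\Phi z+2T+x^7 .
\]
For the weights $(1,1,2)$ the initial form is $z^3-3\Phi z+2T$. It defines a triple cover $E$ of $\bP^1$ whose discriminant is a constant multiple of $\Psi^3$. The form $\Psi$ has four simple zeros, and $\Phi$ does not vanish at them. So $E$ has four ordinary cusps and no other singular point. It is therefore irreducible, and it is rational by the Riemann--Hurwitz formula.

Since $x\neq0$ at the cusps, the term $x^7$ makes the weighted blow up of $X=\{f=0\}$ smooth. Thus $X$ is an isolated triple point whose link is a rational homology sphere. We have $d_m=3m$ and
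\[
\frac{(1-t+t^2)^4}{(1-t)^2}=1-2t+5t^2-4t^3+6t^4+4t^6+4t^7+5t^8+6t^9+\cdots .
\]
Hence $(z_0,z_1,z_2)=(1,-4,4)$, while the corresponding $h^0(\cF_m)$ are $1,2,4$. For $m\geq3$ both numbers equal $3m-3$. So $\delta(X)=-6$. Here $p_g=1+2+4=7$, and $\fs=1$.

The section by the plane $y=0$ is
\[
(z-x^2)^2(z+2x^2)+x^7=0,
\]
which has two branches. The multiplicity valuation of the $(x,y)$--plane extends uniquely to $X$. So one cannot allow two branches in the Main Theorem, or only one valuation in Theorem \ref{two}. Moreover, three is the least multiplicity for which the conjecture fails.

\appendix
\section{Monic extensions of monomial rings}

Here we prove Theorem \ref{mono}. We use the following theorem of Lin and Zaidenberg \cite{LZ}; for the reducible case see also \cite{AZ}. \emph{A reduced, connected and simply connected curve in $\C^2$ is given, in suitable polynomial coordinates, by $y\,q(x)=0$ or by}
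\begin{equation}\label{LZ}
x^{\varepsilon}y^{\varepsilon'}\prod_i(x^a-c_iy^b)=0,\qquad \varepsilon,\varepsilon'\in\{0,1\},\quad \gcd(a,b)=1 .
\end{equation}

\gts{Reductions}
Each ring in the tower has a unit of nonzero degree. So the $\C^*$--orbits on its spectrum are closed, and they are the points of the spectrum of its degree zero part. The maps in the tower are finite and flat, hence open. The induced maps of curves are then finite and open as well. It follows that all these curves are unibranch with normalization $\C$. So all rings in the tower are acyclic, and we may assume that
\[
A'=A[u]/(g),
\]
where $g$ is monic and $u$ is homogeneous of degree $W$.

Let $k$ be the least positive integer such that $kW$ is a degree of $A$. Then $g$ is a polynomial in $u^k$, and every $A'_m$ is a power of $u$ times a homogeneous piece of $A[u^k]/(g)$. So we may assume that $W$ is a degree of $A$. We may also assume that $n=\deg_ug\geq2$, and that $g$ has no term in $u^{n-1}$.

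Let $\eta$ be a coordinate on the normalization of $\Spec A'_0$. Then $\theta=p(\eta)$ for a polynomial $p$ of degree $n$. Put $\epsilon=\epsilon_W$. Choose $r\geq1$ such that $A_{rW}$ contains a unit $\tau$, and put $h=\epsilon^r/\tau\in A_0$.

\gts{Lemma}
{\sl The polynomial $h(\theta)$ has at most one root.}

\begin{proof}
Let $a$ be a root, and let $x\in\Spec A$ lie over it. All elements of $A_W$ vanish on the orbit of $x$. This means that the stabilizer of $x$ acts nontrivially on $u$. The points of $p^{-1}(a)$ are the orbits of this stabilizer on the roots of $g(x,\cdot)$. So $\#p^{-1}(a)\leq(n+1)/2$. If equality holds, these roots are simple, one of them is $0$, and the stabilizer acts by $\pm1$.

We have $\sum_{a\in\C}(n-\#p^{-1}(a))=n-1$. If $h$ has two roots, equality must hold at both, and $p$ is unramified elsewhere. Then $n$ is odd, and $g(x,\cdot)$ has distinct roots $u_1,\dots,u_n$ for every $x$. The local degrees of $p$ are at most two. So its monodromy group is generated by two involutions whose product is an $n$--cycle. It is the dihedral group of order $2n$.

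Any two sheets $i,j$ are exchanged by a reflection, and this reflection generates the stabilizer of a third sheet. Hence $(u_i-u_j)^{2r}/\tau^2$ is a rational function of a conjugate of $\eta$. It has no finite zeros or poles, so it is constant. Since $\sum u_i=0$, the function $u^r/\tau$ is constant too. It vanishes at one point, so $u=0$. This contradicts $n\geq2$.
\end{proof}

\gts{The associated plane curve}
If $A_0$ is not normal, its elements have no linear term in $\theta$, so the root of $h$ can only be $0$. If $A_0$ is normal, we translate $\theta$. Thus we may assume that $h=\theta^j$ with $j\geq0$. Then $\epsilon$ is invertible where $\theta\neq0$, and consequently
\begin{equation}\label{shift}
\epsilon_{m+W}/(\epsilon_m\epsilon)\ \mbox{ is a Laurent monomial in $\theta$, for every $m$.}
\end{equation}
Write $j/r=i/s$ in lowest terms, and put $\sigma=\theta^{1/s}$ and $T=\epsilon/\sigma^i$. By \eqref{shift}, the ring $A^W:=\bigoplus_kA_{kW}$ is spanned by monomials $\sigma^aT^k$ with $a\geq0$ and $a\equiv ik$ modulo $s$.

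Setting $T=1$ turns $g$ into a reduced polynomial $G(\sigma,u)$, monic in $u$. The curve $\Sigma=\{G=0\}$ is invariant under the action $(\sigma,u)\mapsto(\omega\sigma,\omega^iu)$ of $\mu_s$. This action is free outside the origin. The ring of $\Sigma/\mu_s$ lies between $A'_0$ and $\C[\eta]$. So $\Sigma/\mu_s$ maps bijectively to $\Spec A_0'$ and is homeomorphic to $\C$. In particular $\mu_s$ permutes the components of $\Sigma$ transitively. There are two possibilities.

\smallskip
(I) \emph{Either $s=1$, or $\Sigma$ contains the origin.} Then $\Sigma$ is contractible, and its components meet only at the origin. So $G$ has the form \eqref{LZ} in suitable coordinates. In particular $G$ has at most one critical point, and that point lies on $\Sigma$.

\smallskip
(II) \emph{$s>1$, and $\Sigma$ is a disjoint union of $s$ curves homeomorphic to $\C$.} Their equations $G_k$ are monic in $u$ of the same degree. Each $G_k$ is constant on $\{G_1=0\}$, so $G_k-G_1$ is a constant. A polynomial $x^a-y^b$ with $a,b\geq2$ has only one contractible fiber. Hence $G_1$ is a coordinate. The group $\mu_s$ acts on it by affine maps and permutes the $s$ fibers transitively. So $G=Q^s-c$, where $Q$ is a coordinate, monic in $u$.

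\gts{The totally ramified case}\label{total}
Suppose that $p^{-1}(0)$ is one point. Then we may take $\theta=\eta^n$. The quotient $u/\epsilon$ is a Laurent polynomial $q(\eta)$. None of its exponents is divisible by $n$, because $u$ has trace zero.

The pair $(\theta,q)$ separates the points with $\eta\neq0$. Let $\rho$ be a primitive $n$th root of unity. Then $q(\rho\eta)-q(\eta)$ has no zero in $\C^*$, so it is a monomial. Hence $q$ is a monomial. By \eqref{shift}, each
\[
A'_m=\bigoplus_{k<n}A_{m-kW}\,u^k
\]
is $\epsilon_m$ times a span of Laurent monomials in $\eta$. So $A'$ is monomial.

\gts{End of the proof}
We distinguish three cases.

\emph{Case 1: $T^s\notin A$.} Let $s^*$ be the least positive integer with $T^{s^*}\in A$. It is a proper multiple of $s$. The stabilizer of the orbit $\theta=0$ acts on $u$ through $\mu_{s^*}$. Since $\Sigma/\mu_s\to\Spec A'_0$ is bijective, the groups $\mu_s$ and $\mu_{s^*}$ have the same orbits on the roots of $G(0,u)$. So the only root is $0$, and \ref{total} applies.

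\emph{Case 2: $T^s\in A$, but $A$ contains no monomial $\sigma T^k$.} Then $\partial G/\partial\sigma$ vanishes on the line $\sigma=0$.

In situation (I), every critical point of $G(0,u)$ is therefore a critical point of $G$. So $G(0,u)$ has a single critical point, at which it vanishes. It is the $n$th power of a linear polynomial.

In situation (II), $\partial Q/\partial\sigma$ vanishes on $\sigma=0$. A coordinate has no critical points, so $Q$ is linear in $u$. Then $n=s$ and we can take $\eta=\sigma$.

In both situations \ref{total} applies.

\emph{Case 3: $A$ contains $T^s$ and some $\sigma T^k$.} Then $A^W=\C[\sigma T^k,T^{\pm s}]$. For each $m$, the module $\bigoplus_lA_{m+lW}$ is free over $A^W$ on one homogeneous generator. Hence each $A'_m$ is isomorphic, as an $A'_0$--module, to an eigenspace of $\mu_s$ in $\C[\Sigma]$. If $\Sigma$ is smooth, then $A'_0$ is normal and we are done.

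Otherwise we are in situation (I), and $\mu_s$ fixes the singular point. The form \eqref{LZ} gives an action of $\C^*$ on $\Sigma$. We claim that it can be chosen with weight one on the normalization of every component.

The components are isomorphic to each other. If they are singular, none of them is an axis, and the claim is clear. If they are smooth, we may assume that they are curves $x=c_iy^b$, with $c_i=0$ allowed, and possibly the line $y=0$. Without this line the claim is again clear. If the line occurs, it is transversal to all other components. By transitivity, any two components are then transversal. So $b=1$, or there are only two components. In either case $\Sigma$ is a union of lines through a point in suitable coordinates, and the claim follows.

The group $\mu_s$ acts by linear maps between the normalized components, so it commutes with this $\C^*$--action. Each of its eigenspaces in $\C[\Sigma]$ is therefore spanned by $\C^*$--eigenvectors. Centre $\eta$ at the image of the singular point. Then the ratios of these eigenvectors are Laurent monomials in $\eta$. So $A'$ is monomial.\qed

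\section{Basic facts concerning approximate roots}

The method of this appendix is due to Abhyankar and Moh \cite{AM}. For quasi-ordinary polynomials see \cite{GP}, and for uniquely extending valuations see \cite{CMT}. We give proofs in the generality that we need.

Let $g$ be monic of degree $nd$. Its \emph{$n$th approximate root} is the unique monic $h$ of degree $d$ for which $a_1=0$ in the expansion
\begin{equation}\label{expansion}
g=h^n+a_1h^{n-1}+\dots+a_n,\qquad\deg a_j<d.
\end{equation}
Its coefficients lie in any $\C$--algebra containing those of $g$. It is reached from any monic $h$ of degree $d$ by repeating the substitution $h\mapsto h+a_1/n$, which lowers the degree of $a_1$.

\gts{Notation}
Let $R$ be a domain over $\C$ with a real valuation which is trivial on $\C$. Let $f\in R[Z]$ be monic and irreducible over the completed fraction field. Let $z$ be a root, and let $v$ be the extended valuation.

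Let $\lambda_1<\dots<\lambda_k$ be the values $v(z-z')$ at the other roots $z'$. Let $D_i$ be the disc $\{v(Z-z)\geq\lambda_i\}$, and let $e_i$ be the number of roots in it. Put $e_{k+1}=1$, $n_i=e_i/e_{i+1}$ and $d_i=\deg f/e_i$. Define
\[
\gamma_1=\lambda_1,\qquad\gamma_{i+1}=n_i\gamma_i+\lambda_{i+1}-\lambda_i .
\]
Finally, put $g_{k+1}=f$, and let $g_i\in R[Z]$ be the $n_i$th approximate root of $g_{i+1}$.

\gts{Lemma}\label{roots}
{\sl One has $v(g_i(z))=\gamma_i$. For polynomials $a_j$ of degree less than $d_i$,
\[
v\Bigl(\sum_{j<n_i}a_j(z)g_i(z)^j\Bigr)=\min_j\,\bigl(v(a_j(z))+j\gamma_i\bigr).
\]}

\begin{proof}
The Galois group acts by isometries, and transitively on the roots. So $D_i$ has $d_i$ conjugates. A nonzero polynomial of degree less than $d_i$ therefore has no root in $D_i$, and its initial form is constant on $D_i$.

Let $c$ be the mean of the roots in $D_i$, and let $h_i$ be its minimal polynomial. It has one root in each conjugate of $D_i$. The stabilizer of $D_i$ fixes $c$ and permutes the roots in $D_i$ transitively, so $v(z-c)=\lambda_i$. Adding the contributions of the other conjugates gives
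\[
v(h_i(z))=\lambda_i+\sum_{j<i}\frac{e_j-e_{j+1}}{e_i}\,\lambda_j=\gamma_i .
\]
As $z'$ runs over the roots in $D_i$, the initial form of $h_i(z')$ takes exactly $n_i$ values, each equally often. Their sum is zero.

Call a monic $h$ of degree $d_i$ \emph{admissible} if $v(h(z)-h_i(z))>\gamma_i$. The asserted formula holds with any admissible $h$ in place of $g_i$. Otherwise the initial forms would give a nonzero polynomial of degree less than $n_i$ with $n_i$ roots.

We show by descending induction that $g_i$ is admissible. We know that $v(g_{i+1}(z))>n_i\gamma_i$. Expand $g_{i+1}$ as in \eqref{expansion}, with $h$ admissible. The formula just proved gives $v(a_j(z))\geq j\gamma_i$. The initial polynomial of this expansion has the $n_i$ values above as its roots. Their sum is zero, so $v(a_1(z))>\gamma_i$. Thus $h+a_1/n_i$ is admissible. Repeating the substitution, we arrive at $g_i$.
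\end{proof}

\gts{Graded towers}\label{tower}
Let $\cB\subset\cA$ be a monic tower of domains, and let a valuation of $\cB$ as above have a unique extension $v$ to $\cA$. Then Lemma \ref{roots} applies to each step. The products of the powers $g_i(z)^j$ with $j<n_i$, taken over all $i$ and all steps, form a $\cB$--basis $\{\phi_l\}$ of $\cA$. This basis is \emph{orthogonal}:
\[
v\Bigl(\sum_la_l\phi_l\Bigr)=\min_lv(a_l\phi_l).
\]
Since $v(g_{i+1}(z))>n_i\gamma_i$, the expansion of $g_{i+1}$ in powers of $g_i$ gives a monic homogeneous equation of degree $n_i$ for $\ini g_i(z)$ over the preceding initial forms. By orthogonality it generates all relations. Hence $\gr_v\cA$ is a monic tower over $\gr_v\cB$.

\gts{The basis at a crossing point}\label{corner}
Let the tower be that of a cover $X\to Y$, as in \ref{main} or \ref{two}. Let $q$ be a point of a resolution of $Y$ at which two components of the total transform cross. Suppose that near $q$ the cover is unramified outside these components, and that only one point $p$ lies over $q$. Then \emph{the basis of \ref{tower} is the same for all monomial valuations at $p$ with positive weights, and its elements are monomials times units at $p$.}

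Indeed, the local cover is toric and Galois, so these valuations are the unique extensions of their restrictions. The equation of each step splits over the local ring at $p$ with the monomials inverted, and its discriminant is a unit of that ring. So each difference of two roots is a monomial times a unit.

Among the three differences formed from three roots, two have the same monomial, and this monomial divides the third. Hence the numbers $e_i$, and with them the polynomials $g_i$, do not depend on the weights. Moreover the $\lambda_i$ are linear functions of the weights. By Lemma \ref{roots}, so is $v(g_i(z))$. This means that the Newton polygon of $g_i(z)$ has a single vertex, as claimed.

\end{document}
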